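\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsthm,amsmath,amsfonts,amssymb}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\HH}{\mathbb H}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\DD}{\mathbb D}
\newcommand{\g}{\gamma}
\newcommand{\eps}{\varepsilon}
\renewcommand\Im{\operatorname{Im}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator*{\osc}{osc}

\title{Optimal regularity of Loewner driving functions:\\ rough graphs, best constants and bottlenecks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that for every $\alpha>0$ the Loewner driving function of a curve of regularity $\alpha$ has regularity $\max(\alpha/2,\alpha-1/2)$, and that this is optimal. Thus the loss of half a derivative, found by Rohde and Wang for $1<\alpha\le2$, gives way to a square-root law below the Lipschitz class. More generally, a graph with modulus of continuity $\omega$ has a driving function with modulus $C\sqrt\omega$. At $\alpha=1$ we find the best constant: among Lipschitz graphs with a given slope bound, the straight ray has the largest H\"older-$1/2$ norm. For $\alpha>1$ we determine how the estimate depends on the global geometry. In arclength it does not depend on it at all if $\alpha\le3/2$, and otherwise it involves the chord-arc constant to the optimal power $\alpha-3/2$.
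\end{abstract}

\section{Introduction}

Loewner's equation \cite{Loewner} describes a simple curve $\eta$, growing from $0$ into the upper half-plane $\HH$, by a real function. If $g_t:\HH\setminus\eta[0,t]\to\HH$ is conformal and time is chosen so that $g_t(z)=z+2t/z+O(z^{-2})$, this \emph{driving function} is $W_t=g_t(\eta(t))$. We study how regular $W$ must be, given the regularity of the curve.

From the driving function to the curve, half a derivative is gained.

\begin{theorem}[\cite{Wong} and \cite{LT}]\label{thm_WLT}
If $W\in C^{\sigma}$, where $\sigma>1/2$ and $\sigma+1/2\notin\mathbb N$, then $t\mapsto\eta(t)$ is of class $C^{\sigma+1/2}$ for $t>0$.
\end{theorem}

Conversely, Earle and Epstein \cite{EE} showed that $C^n$ curves, $n\ge2$, have $C^{n-1}$ driving functions. Rohde and Wang reduced the loss to half a derivative in the following range, and conjectured that the same holds for smoother curves.

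\begin{theorem}[{\cite[Thm.~1.5]{RW}}]\label{thm_RW}
Let $0<\beta\le1$ and let $\g$ be a $C^{1,\beta}$ simple arc tangentially attached to $\RR_+$. Then the driving function of $\sqrt\g$ is of class $C^{\beta+1/2}$, up to a logarithmic factor if $\beta\in\{1/2,1\}$. Its norm is controlled by the $C^{1,\beta}$ norm of $\g$ together with its length and the width of its bottlenecks.
\end{theorem}

For rougher curves, Marshall and Rohde \cite{MR} proved that quasislits, and in particular Lipschitz graphs, have H\"older-$1/2$ driving functions. Kinneberg \cite{Kin} obtained the modulus $\sqrt{\delta\log(1/\delta)}$ when the Riemann map onto the complement is H\"older continuous. Neither result covers graphs of H\"older functions, which may have cusps. Exponents below $1/2$ have been computed at the starting point of slits tangent to $\RR$, see \cite{PV,LW}.

In this paper we extend Theorem~\ref{thm_RW} to curves rougher than Lipschitz, where a different law holds. We find the best constant at the transition between the two laws, and the optimal dependence on bottlenecks above it.

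\medskip
\noindent{\bf Conventions:}
A \emph{curve} is a continuous injective map $\g:(-\infty,S]\to\CC$ with $\g(s)=-s$ for $s\le0$. Its driving function $W:[0,T]\to\RR$ is that of $\eta=\sqrt{\g}\,|_{[0,S]}$, where the square root takes values in $\overline\HH$. We write $t(s)$ for the capacity time of $\g(s)$, and $w(s)=W_{t(s)}$, with $w(s)=0$ for $s\le0$. For a continuous function $f$ on an interval and $\sigma>0$, let
\[
\norm f_\sigma=\sup_{x,\,h>0}h^{-\sigma}|\Delta_h^kf(x)|,\qquad k=\lfloor\sigma\rfloor+1,
\]
where $\Delta_h^k$ is the $k$-th forward difference. The class $\mathcal C^\sigma=\{\norm f_\sigma<\infty\}$ is the H\"older class if $\sigma\notin\mathbb N$ and the Zygmund class otherwise. For $\alpha>1$, a curve has \emph{regularity $\alpha$} if its arclength parametrization is in $\mathcal C^\alpha(-\infty,S]$. For $0<\alpha\le1$, it has regularity $\alpha$ if locally, after a rigid motion, it is the graph of an $\alpha$-H\"older function (a Lipschitz function if $\alpha=1$).

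\begin{theorem}\label{thm_main}
Let $\alpha>0$. The driving function of a curve of regularity $\alpha$ belongs to
\begin{itemize}
\item $\mathcal C^{\alpha/2}[0,T]$ if $0<\alpha\le1$;
\item $\mathcal C^{\alpha-1/2}[0,T]$ if $\alpha\ge1$.
\end{itemize}
For no $\alpha$ can the exponent be increased.
\end{theorem}

We prove a more precise result in each of the regimes $\alpha<1$, $\alpha=1$ and $\alpha>1$. The first allows any modulus of continuity. By a \emph{modulus} we mean a continuous, increasing, concave function $\omega$ on $[0,\infty)$ with $\omega(0)=0$ and $\omega(\delta)\ge\delta$. We say that $\g$ is an \emph{$\omega$-graph at scale $r_0\in(0,\infty]$} if, for every $s$, the part of $\g$ in the disc $B(\g(s),r_0)$ lies in a subarc congruent to the graph of a function $f$ with $|f(x)-f(x')|\le\omega(|x-x'|)$. By compactness, every curve that is locally the graph of a continuous function has this property for some $\omega$ and $r_0$.

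\begin{theorem}\label{thm_rough}
There is an absolute constant $C$ such that, if $\g$ is an $\omega$-graph at scale $r_0$, then
\[
|W_{t'}-W_t|\le C\sqrt{\omega(|t'-t|)}
\]
whenever the arc of $\g$ traced between the times $t$ and $t'$ has diameter at most $r_0/100$. For every modulus $\omega$, this is optimal up to the value of $C$.
\end{theorem}

For the second result, consider a piecewise $C^1$ curve without cusps, parametrized by arclength. Write $\g'=-e^{-i\theta}$, where $\theta=0$ on $(-\infty,0)$ and $\theta$ is continuous apart from jumps of size less than $\pi$. Thus $\theta$ increases when $\g$ turns to the right.

\begin{theorem}\label{thm_const}
Let $0<q<1$.
\begin{itemize}
\item[(i)] If $\theta(s')-\theta(s)\le q\pi$ for all $s<s'$, then
\[
W_{t'}-W_t\le\frac{4q}{\sqrt{1-q^2}}\,\sqrt{t'-t}\qquad\text{for all }t<t'.
\]
\item[(ii)] If $\eta(y)=f(y)+iy$ with $f(0)=0$, and $f$ is $\tan(q\pi/2)$-Lipschitz, then
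\[
\norm W_{1/2}\le\frac{4q}{\sqrt{1-q^2}}.
\]
\end{itemize}
Equality holds in both parts when $\eta$ is the ray of argument $(1-q)\pi/2$.
\end{theorem}

In (i), turns to the left are unrestricted, so the curve may spiral and come arbitrarily close to itself.

The third result concerns the last sentence of Theorem~\ref{thm_RW}. It is pointed out in \cite{RW} that bottlenecks prevent a bound for $W$ in terms of local data. It turns out that for $\alpha\le3/2$ this is caused by the time change $s\mapsto t(s)$ alone. Let $\Lambda=\sup|s-s'|/|\g(s)-\g(s')|$ be the chord-arc constant.

\begin{theorem}\label{thm_smooth}
Let $\alpha>1$, and let $\g$ be a curve of regularity $\alpha$ parametrized by arclength. Then
\[
\norm w_{\alpha-1/2}\le
\begin{cases}
C_\alpha\norm\g_\alpha&\text{if }1<\alpha\le3/2,\\
C_\alpha\,\Lambda^{\alpha-3/2}\norm\g_\alpha&\text{if }\alpha>3/2,
\end{cases}
\]
where $C_\alpha$ depends only on $\alpha$. The exponent $\alpha-3/2$ cannot be lowered.
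\end{theorem}

The proof also shows that the time change is smoother than $w$. We therefore recover Theorem~\ref{thm_RW}, without the logarithm at $\beta=1$, along with its conjectured extension.

Let us describe the arguments and their sources. For Theorem~\ref{thm_rough} we bound the capacity of a mapped-out arc from below, as is done for the exponent $1/2$ in \cite{MR,LR,Kin}. Our arcs can be very flat, and the point is that mapping out a graph reduces angles at the tip by at most a fixed factor. For Theorem~\ref{thm_const} we expand the Schwarz--Christoffel formula at infinity. The first coefficient gives a formula for $W$ that appears in the work of Tsai \cite{Tsai}. We use the second coefficient, taken about a point that we then optimize. For Theorem~\ref{thm_smooth} we combine Dyn'kin's pseudoanalytic extension \cite{Dyn} with the quasiconformal variation of the tip due to Earle and Epstein \cite{EE}. A bottleneck shrinks the scale on which this works, but it also screens the tip from infinity. The two effects balance at $\alpha=3/2$.

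Section~\ref{sec_graph} contains the upper bounds for graphs and the proof of Theorem~\ref{thm_const}. Section~\ref{sec_smooth} treats $\alpha>1$. The examples needed for the optimality statements in Theorems~\ref{thm_main}, \ref{thm_rough} and~\ref{thm_smooth} are given in Section~\ref{sec_comments}.

\section{The driving function of a graph}\label{sec_graph}

In this section $C$ and $c$ denote positive absolute constants.

\subsection{Mapping-out functions}

Let $\Omega_s=\CC\setminus\g(-\infty,s]$, and let $G_s:\Omega_s\to\HH$ be the conformal map with
\begin{equation}\label{eq_G}
G_s(\zeta)=\sqrt\zeta+2t(s)/\sqrt\zeta+O(1/|\zeta|),\qquad\zeta\to\infty.
\end{equation}
Thus $G_s(\zeta)=g_{t(s)}(\sqrt\zeta)$ for $s\ge0$, while $G_s(\zeta)=\sqrt{\zeta+s}$ and $t(s)=s/4$ for $s\le0$. The inverse extends continuously to $\RR$, and $w(s)$ is the only preimage of the tip. For $r\le s$, the preimage of $\g[r,s]$ is an interval $[a,b]$, whose length we denote by $D(r,s)$. For fixed $r$, its endpoints start from $w(r)$ and satisfy, in capacity time,
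\begin{equation}\label{eq_ode}
\dot a=\frac2{a-W}<0,\qquad\dot b=\frac2{b-W}>0.
\end{equation}
So $[a,b]$ contains $w[r,s]$, and the derivatives of $(b-\max_{[r,s]}w)_+^2$ and $(\min_{[r,s]}w-a)_+^2$ are at most $4$. Hence
\begin{equation}\label{eq_osc}
\osc_{[r,s]}w\le D(r,s)\le\osc_{[r,s]}w+4\sqrt{t(s)-t(r)}.
\end{equation}
The \emph{mapped-out arc} $G_r(\g[r,s])-w(r)$ has half-plane capacity $2(t(s)-t(r))$. If $\rho$ and $Y$ are the maxima of $|z|$ and $\Im z$ on it, then
\begin{equation}\label{eq_size}
\rho\le D(r,s)\le4\rho,\qquad\frac{Y^2}4\le t(s)-t(r)\le\frac{Y\,D(r,s)}{2\pi}.
\end{equation}
These estimates are standard, see \cite[Ch.~3 and 4]{Lawler}. The first two hold because the union of the arc and its mirror image has logarithmic capacity $D(r,s)/4$. The last holds because the half-plane capacity equals $\pi^{-1}\int_a^b\Im G_r(G_s^{-1}(x))\,dx$.

Let $U_s=\Im G_s$, extended by zero. It is continuous and subharmonic in $\CC$, and it decreases with $s$. Write $M_s(p,\rho)$ for its maximum on $\overline B(p,\rho)$.

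\begin{lemma}\label{lem_pot}
If $p\in\g(-\infty,s]$, then $M_s(p,\rho)\le C\sqrt\rho$. If $p\in\CC$ and $\g[r,s]\subset\overline B(p,\rho)$, then $D(r,s)\le CM_r(p,2\rho)$.
\end{lemma}

\begin{proof}
Beurling's projection theorem \cite[Sec.~III.9]{GM} gives $M_s(p,\rho)\le C\sqrt{\rho/\rho'}\,M_s(p,\rho')$ for $\rho'>\rho$. Let $\rho'\to\infty$ and use \eqref{eq_G}.

For a test function $\varphi$, Green's formula in $\HH$ gives $\int U_s\Delta\varphi=\int_\RR\varphi(G_s^{-1}(x))\,dx$. So the measure $\Delta U_s$ gives mass $D(r,s)$ to $\g[r,s]$. By Jensen's formula, the mean of $U_s$ over $\partial B(p,2\rho)$ is at least $\frac{\log2}{2\pi}D(r,s)$. Finally, $U_s\le U_r$.
\end{proof}

\subsection{The square-root law}

Let $\g$ be an $\omega$-graph at scale $r_0$, which we may take to be finite. Fix $s$. In this subsection we use a Euclidean coordinate $\zeta=x+iy$ in which $\g(s)=0$ and the subarc given by the definition is a graph $\{f(y)+iy\}$, traversed upwards.

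\begin{lemma}\label{lem_angle}
If $\Im\zeta>0$ and $|\zeta|\le r_0/100$, then $z=G_s(\zeta)-w(s)$ satisfies
\[
\frac{\Im z}{|z|}\ge\frac14\,\frac{\Im\zeta}{|\zeta|}.
\]
\end{lemma}

\begin{proof}
The lower end of the subarc lies outside $B=B(0,r_0)$. If we extend $f$ downwards by a constant, the part of $\g(-\infty,s]$ in $B$ is $B\cap\{f(y)+iy:y\le0\}$. Consider the open subset
\[
V=B\cap\big(\{y>0\}\cup\{y\le0,\ x>f(y)\}\big)
\]
of $\Omega_s$. Let $\psi\in(0,2\pi)$ be the angle measured clockwise from the negative real axis. The function
\[
v(\zeta)=\frac\psi{2\pi}-\Big(\frac{|\zeta|}{r_0}\Big)^{1/4}\sin\frac\psi4
\]
is bounded and harmonic in $V$, and $v\le1$. It is nonpositive on $\partial B$, and it vanishes on the negative real axis, which $V$ approaches only from above. Apart from the point $0$, the rest of $\partial V$ is approached from the right-hand side of the curve. There the positive harmonic function $1-\pi^{-1}\arg z$ tends to $1$. By the maximum principle, $1-\pi^{-1}\arg z\ge v$ in $V$.

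Since $\pi^4<100$, we have $v\ge\psi/(4\pi)$ for $|\zeta|\le r_0/100$. Thus $\pi-\arg z\ge(\pi-\arg\zeta)/4$. By symmetry $\arg z\ge(\arg\zeta)/4$. The lemma follows from $\sin(\phi/4)\ge\frac14\sin\phi$ for $0\le\phi\le\pi/2$.
\end{proof}

We use the following theorem of Lalley, Lawler and Narayanan \cite{LLN}: the half-plane capacity of a hull $A$ is comparable, with absolute constants, to the area of $\bigcup_{z\in A}B(z,\Im z)$.

\begin{proof}[Proof of the bound in Theorem~\ref{thm_rough}]
Let $t=t(s)<t'=t(s')$. The arc $\g[s,s']$ consists of the points $\zeta_y=f(y)+iy$ with $0\le y\le y'$, and $|\zeta_y|\le2\omega(y)$. Set $z_y=G_s(\zeta_y)-w(s)$. By \eqref{eq_size} and Lemmas~\ref{lem_pot} and~\ref{lem_angle},
\[
|z_y|\le C_0\sqrt{\omega(y)},\qquad\frac{\Im z_y}{|z_y|}\ge\frac y{8\omega(y)},
\]
with $C_0$ absolute. Let $\rho=\max_y|z_y|$, and define $y_*$ by $C_0\sqrt{\omega(y_*)}=\rho/2$. If $|z_y|\ge\rho/2$, then $y\ge y_*$. Since $y/\omega(y)$ is nondecreasing, it follows that
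\[
\Im z_y\ge\frac\rho2\cdot\frac{y_*}{8\omega(y_*)}=\frac{C_0^2\,y_*}{4\rho}.
\]
The mapped-out arc contains a subarc of diameter at least $\rho/2$ made of such points. The discs $B(z,\Im z)$ centered on this subarc cover an area of at least $cy_*$. Hence $y_*\le C(t'-t)$. By \eqref{eq_osc}, \eqref{eq_size} and the concavity of $\omega$,
\[
|W_{t'}-W_t|\le4\rho=8C_0\sqrt{\omega(y_*)}\le C\sqrt{\omega(t'-t)}.\qedhere
\]
\end{proof}

Taking $\omega(\delta)=A\delta^\alpha+\delta$ gives the regularity claimed in Theorem~\ref{thm_main} for $\alpha\le1$.

\subsection{An identity for polygons}

We treat the two parts of Theorem~\ref{thm_const} together. Assume that $\g$ is polygonal in case (i), and that $\eta$ is polygonal in case (ii). In case (ii), let $\theta\in[0,q\pi]$ be the clockwise angle from the direction $e^{i(1+q)\pi/2}$ to the tangent of $\eta$, and set $\theta=0$ at negative times.

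We parametrize by capacity. In both cases $\theta$ is a step function, with jumps $\delta_j$ at times $r_j\ge0$, and
\begin{equation}\label{eq_turn}
\theta(r')-\theta(r)\le q\pi\qquad\text{for }r<r'.
\end{equation}
For $0\le r\le t$, let $[a_r(t),b_r(t)]$ be the interval corresponding to the arc traced during $[r,t]$. Fix $x_0\in\RR$ and put
\[
V_r(t)=\int_{a_r(t)}^{b_r(t)}2(x-x_0)\,dx\quad\text{for }r\le t,\qquad V_r(t)=0\quad\text{for }r\ge t.
\]
By \eqref{eq_ode}, for $t>r$,
\begin{equation}\label{eq_V}
\partial_tV_r=4(W-x_0)\Big(\frac1{b_r-W}+\frac1{W-a_r}\Big).
\end{equation}

\begin{lemma}\label{lem_moment}
We have
\[
(W_t-x_0)^2=\frac1\pi\sum_j\delta_jV_{r_j}(t)+N(t),
\]
where $N$ is nonincreasing on every time interval on which $W\ge x_0$.
\end{lemma}

\begin{proof}
Let $P(z)=\prod_{r_j<t}\big((z-a_{r_j})/(z-b_{r_j})\big)^{\delta_j/\pi}$. We use the expansion
\[
\log\frac{z-p}{z-x_0}=-\frac{p-x_0}{z-x_0}-\frac{(p-x_0)^2}{2(z-x_0)^2}+O(z^{-3}).
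\]

In case (i), the map $F=(g_t^{-1})^2$ satisfies $F(z)=z^2-4t+O(1/z)$. The Schwarz--Christoffel formula reads $F'(z)=2(z-W_t)P(z)$. Therefore
\[
\frac{z-W_t}{z}\,P(z)=1+O(z^{-3}).
\]
The coefficient of $(z-x_0)^{-2}$ in the logarithm gives the identity, with $N=x_0^2$.

In case (ii), the Schwarz--Christoffel formula reads
\[
(g_t^{-1})'(z)=\frac{(z-W_t)P(z)}{(z-a_0)^{(1+q)/2}(z-b_0)^{(1-q)/2}}=1+\frac{2t}{z^2}+O(z^{-3}).
\]
The coefficient of $(z-x_0)^{-2}$ in the logarithm gives the identity, with
\[
N=\tfrac{1+q}2(a_0-x_0)^2+\tfrac{1-q}2(b_0-x_0)^2-4t.
\]
The coefficient of $(z-x_0)^{-1}$ gives
\[
W-\tfrac{1+q}2a_0-\tfrac{1-q}2b_0=\frac1\pi\sum_{r_j<t}\delta_j(b_{r_j}-a_{r_j})\le q(b_0-a_0).
\]
The inequality holds because the values of $\sum\delta_j1_{[a_{r_j},b_{r_j}]}$ on $[a_0,b_0]$ are values of $\theta$. It can be rewritten as $(1-q)(W-a_0)\le(1+q)(b_0-W)$. So by \eqref{eq_ode}, when $W\ge x_0$,
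\[
\dot N=2(W-x_0)\Big(\frac{1-q}{b_0-W}-\frac{1+q}{W-a_0}\Big)\le0.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem_gap}
If $W\ge W_{t_0}$ on $[t_0,t]$, then
\[
W_t-W_{t_0}\le\frac{2q}{1+q}\,\big(b_{t_0}(t)-W_{t_0}\big).
\]
\end{lemma}

\begin{proof}
Write $u=W_t-W_{t_0}$ and $B=b_{t_0}(t)-W_{t_0}$. Take $x_0=W_{t_0}-y$ with $y\ge0$. The function $K(r)=V_r(t)-V_r(t_0)$ is continuous on $[0,t]$ and vanishes at $t$. It is the integral of \eqref{eq_V} over $[\max(r,t_0),t]$, so $K\ge0$. The intervals $[a_r,b_r]$ shrink as $r$ increases, so $K$ is nondecreasing on $[0,t_0]$. On $[t_0,t]$,
\[
K(r)=\int_{a_r(t)}^{b_r(t)}2(x-x_0)_+\,dx-\int_{a_r(t)}^{b_r(t)}2(x_0-x)_+\,dx,
\]
and both integrals are nonincreasing in $r$. Hence the negative variation of $K$ on $[0,t]$ is at most the value of the first integral at $r=t_0$, which is at most $(B+y)^2$.

Let $\theta_+(r)=\theta(r)-\inf_{r'\le r}\theta(r')$. Then $\theta-\theta_+$ is nonincreasing, $\theta_+$ vanishes at negative times, and $0\le\theta_+\le q\pi$ by \eqref{eq_turn}. Lemma~\ref{lem_moment} and an integration by parts give
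\[
(u+y)^2-y^2\le\frac1\pi\int_{[0,t]}K\,d\theta\le\frac1\pi\int_{[0,t]}K\,d\theta_+=-\frac1\pi\int_0^t\theta_+\,dK\le q(B+y)^2.
\]
Choose $y=u(1-q)/(2q)$. The left-hand side becomes $u^2/q$. Hence $B\ge u/q-y=u(1+q)/(2q)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm_const}}

Assume first that the curve is polygonal. Given $t<t'$, let $t_0$ be a point where $W$ attains its minimum over $[t,t']$. Lemma~\ref{lem_gap} applies at every time in $(t_0,t']$. In its notation, \eqref{eq_ode} gives
\[
\partial_t(B^2)=\frac{4B}{B-u}\le4\,\frac{1+q}{1-q}.
\]
Since $B=0$ at time $t_0$, a second use of the lemma yields
\[
W_{t'}-W_t\le W_{t'}-W_{t_0}\le\frac{2q}{1+q}\cdot2\sqrt{\frac{1+q}{1-q}}\,\sqrt{t'-t_0}\le\frac{4q}{\sqrt{1-q^2}}\,\sqrt{t'-t}.
\]
In case (ii), reflection in the imaginary axis gives the same bound for $-W$.

In general, inscribe polygons with mesh tending to zero. In case (ii) they satisfy the same Lipschitz bound. In case (i), include $0$ and the corners among the vertices. For small mesh the polygons are simple, since they differ from the bi-Lipschitz map $\g$ by a map with small Lipschitz constant. They satisfy \eqref{eq_turn}, since the angle of each chord is a value of $\theta$ on the corresponding subarc.

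In both cases we obtain simple curves $\eta_n$ in $\HH$ converging uniformly to the simple curve $\eta$. For fixed $s$, the sets $\RR\cup\{\infty\}\cup\eta_n[0,s]$ are therefore uniformly locally connected. By the kernel theorem and \cite[Cor.~2.4]{Pom}, the inverse mapping-out functions converge uniformly on $\overline\HH$ in the spherical metric. Hence $t_n(s)\to t(s)$. Also $w_n(s)\to w(s)$, because the tip has only one preimage. So the inequalities pass to the limit.

The ray of argument $(1-q)\pi/2$ has driving function $4q(1-q^2)^{-1/2}\sqrt t$ by \cite[Sec.~4.1]{KNK}. Its square has $\theta=q\pi$ on $(0,S]$. This gives equality in both parts.\qed

\section{Proof of Theorem~\ref{thm_smooth}}\label{sec_smooth}

In Section~\ref{sec_local} we estimate $w$ in a disc that contains a single, almost straight strand of the curve. In Section~\ref{sec_neck} we show that such discs exist on the scale of the nearest bottleneck, and that $U_s$ is small on them.

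\subsection{Notations}

Let $\beta=\alpha-1$ and $\beta_0=\min(\beta,1/2)$. Fix $\kappa=\kappa(\alpha)\in(1/2,1)$ such that $\beta+\kappa>1$ and $\beta+\kappa\notin\mathbb N$. Constants, including those implied by $\asymp$, now depend only on $\alpha$. We write $\mu_H$ for the Beltrami coefficient of $H$, and $|E|$ for area. We use the following known facts.

\begin{itemize}
\item[(A)] \emph{Pseudoanalytic extension} \cite{Dyn}. Let $f$ be defined on an interval of length between $1$ and $7$, with $\sup|f|+\norm f_\alpha\le1$. Then $\norm{f'}_{\beta_0}\le C$, and $f$ has a $C^1$ extension to $\CC$ with $|\nabla f|\le C$ and $|\bar\partial f(\zeta)|\le C|\Im\zeta|^\beta$.

\item[(B)] \emph{Distortion.} Let $H$ be a $1/\kappa$-quasiconformal embedding of $B(0,2)$, and let $L(\rho)=\diam H(B(0,\rho))$ for $\rho\le1$. Then $H$ is quasisymmetric on $\overline\DD$ with uniform bounds \cite[Ch.~3]{AIM}. In particular $|H(z)-H(0)|\asymp L(\rho)$ for $\rho/2\le|z|\le\rho$. Astala's theorem \cite{Astala}, combined with Koebe's, gives
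\[
|H(E)|\le CL(\rho)^2\,(|E|/\rho^2)^\kappa\qquad\text{for measurable }E\subset B(0,\rho).
\]
If $|\mu_H(z)|\le|z|^{2\beta}$ for $\rho<|z|<1$, then the image of this annulus has modulus $\log(1/\rho)+O(1)$ \cite[Sec.~V.6]{LV}, and hence $L(\rho)\asymp\rho L(1)$.

\item[(C)] \emph{Principal solutions} \cite[Ch.~5]{AIM}. If $\mu$ is supported in a fixed disc and $\norm\mu_\infty<1$, there is a unique quasiconformal map $\Phi(z)=z+O(1/z)$ of $\CC$ with $\mu_\Phi=\mu$. It depends holomorphically on $\mu$, and uniformly in $z$,
\[
\Phi(z)=z+\frac1\pi\int\frac{\mu(\xi)}{z-\xi}\,dA(\xi)+O(\norm\mu_\infty^2)\qquad\text{as }\norm\mu_\infty\to0.
\]
\end{itemize}

\subsection{The driving function in a chart}\label{sec_local}

Let $r>0$ and $J=[0,x_+]$, where $0<x_+\le1/4$ and $s+rx_+\le S$. An \emph{$\eps$-chart} for these data is a quasiconformal embedding $\Psi$ of $B(0,5)$ such that $|\mu_\Psi(\zeta)|\le\eps|\Im\zeta|^\beta$ and, for all $x\in J$,
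\[
\Psi(x)=\g(s+rx),\qquad\Psi^{-1}\big(\g(-\infty,s+rx]\big)=(-5,x].
\]

\begin{proposition}\label{prop_local}
There is $\eps=\eps(\alpha)>0$ with the following property. Let $\Psi$ be an $\eps$-chart, and let $m$ be the supremum of $U_s$ on its image. Then the functions $\hat w(x)=w(s+rx)$ and $\hat t(x)=t(s+rx)$ on $J$ satisfy
\[
\norm{\hat w}_{\beta+1/2}\le Cm,\qquad\norm{\hat t}_{\beta+\kappa}\le Cm^2.
\]
Moreover, the difference quotients of $\hat t$ have a positive lower bound.
\end{proposition}

\begin{proof}
We change the conformal structure so that the curve becomes analytic. For $\delta=2^{-j}$, $j\ge1$, let
\[
\Sigma_\delta=\{|\zeta|<1/2,\ |\Im\zeta|<\delta\}.
\]
For $x\in J$, let $G_{x,\delta}:\Omega_{s+rx}\to\HH$ be the quasiconformal homeomorphism with Beltrami coefficient $\mu_{\Psi^{-1}}$ on $\Psi(\Sigma_\delta)$ and $0$ elsewhere, normalized as in \eqref{eq_G}. It exists and is unique, by (C) and reflection. Denote by $t_\delta(x)$ the number that replaces $t(s)$ in \eqref{eq_G}, and by $w_\delta(x)$ the image of the tip. As $\delta\to0$ the Beltrami coefficients tend to zero almost everywhere, so $w_\delta\to\hat w$ and $t_\delta\to\hat t$ pointwise.

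Fix $x_0\in J$. We claim that $w_\delta-w_{\delta/2}$ and $t_\delta-t_{\delta/2}$ extend holomorphically to $B(x_0,\eps\delta)$, where they satisfy
\begin{equation}\label{eq_pieces}
|w_\delta-w_{\delta/2}|\le Cm\,\delta^{\beta+1/2},\qquad|t_\delta-t_{\delta/2}|\le Cm^2\delta^{\beta+\kappa}.
\end{equation}

\emph{Opening the slit.} Let $G=G_{s+rx_0}$, and set $H(z)=G(\Psi(x_0-z^2))$ for $z\in\HH\cap B(0,2)$. Its boundary values on $(-2,2)$ are real. So $H$ extends by reflection to a quasiconformal embedding of $B(0,2)$, with
\[
H(0)=\hat w(x_0),\qquad|\mu_H(z)|\le\eps|\Im(z^2)|^\beta,\qquad|\Im H|\le m.
\]
By (B), $H(\DD)$ contains a disc of radius comparable to its diameter. Hence $\diam H(\DD)\le Cm$.

Let $\nu$ be a Beltrami coefficient on $B(0,2)$ that equals $\mu_H$ outside $\DD$. Let $\Phi^\nu(z)=z+2\tau^\nu/z+\cdots$ be the principal solution that is conformal outside $H(\overline\DD)$ and for which $H^\nu=\Phi^\nu\circ H$ has coefficient $\nu$. The coefficient of $\Phi^\nu$ at $H(z)$ is
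\[
\frac{\nu-\mu_H}{1-\nu\overline{\mu_H}}\cdot\frac{\partial H}{\overline{\partial H}},
\]
so $H^\nu(0)$ and $\tau^\nu$ are holomorphic in $\nu$. Since $\Phi^\nu$ is univalent outside $B(H(0),Cm)$, the theorems of Koebe and Gronwall give
\begin{equation}\label{eq_crude}
H^\nu(\DD)\subset B(H(0),Cm),\qquad|\tau^\nu|\le Cm^2.
\end{equation}

\emph{Moving the tip.} Let $\chi(\zeta)=(1-2|\zeta-x_0|/\delta)_+$ and $A_\sigma(\zeta)=\zeta+\sigma\chi(\zeta)$, where $|\sigma|<\eps\delta$. This is a quasiconformal map, equal to the identity outside $B(x_0,\delta/2)\subset\Sigma_{\delta/2}$. Suppose that $\sigma$ is real and $x_0+\sigma\in J$. Then $\Psi A_\sigma\Psi^{-1}$, extended by the identity, maps $\Omega_{s+rx_0}$ onto $\Omega_{s+r(x_0+\sigma)}$ and sends tip to tip. For $\delta'\in\{\delta,\delta/2\}$, extend
\[
G_{x_0+\sigma,\delta'}\circ\Psi A_\sigma\Psi^{-1}\circ G^{-1}:\HH\to\HH
\]
by reflection. The result is $\Phi^\nu$, where in the upper half-disc $\nu$ is the pullback under $z\mapsto x_0-z^2$ of
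\[
\mu_\Psi\,1_{\CC\setminus\Sigma_{\delta'}}+\frac{\sigma\,\bar\partial\chi}{1+\sigma\,\partial\chi},
\]
and $\nu(z)=\overline{\nu(\bar z)}$ in the lower half-disc. Consequently
\[
w_{\delta'}(x_0+\sigma)=H^\nu(0),\qquad t_{\delta'}(x_0+\sigma)=\hat t(x_0)+\tau^\nu.
\]
Conjugation does not affect the real number $\sigma$, so in both half-discs $\nu$ is a rational function of $\sigma$. We use these rational functions to define $\nu$ for complex $\sigma$ with $|\sigma|<\eps\delta$. This gives the holomorphic extensions.

\emph{Comparing two scales.} Fix such a complex $\sigma$, and let $\nu_0,\nu_1$ be the coefficients for $\delta'=\delta$ and $\delta'=\delta/2$. They differ by at most $\delta^\beta$, and only on
\[
E=\{z\in\DD:\delta/2\le|\Im(z^2)|<\delta\}.
\]
Let $\nu=(1-\lambda)\nu_0+\lambda\nu_1$ with $0\le\lambda\le1$. For small $\eps$, the map $H^\nu$ is $1/\kappa$-quasiconformal. Changing $\lambda$ to $\lambda'$ amounts to postcomposing with a principal solution whose coefficient is supported on $H^\nu(E)$ and bounded by $C|\lambda'-\lambda|\delta^\beta$. So by (C),
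\begin{equation}\label{eq_var}
|\partial_\lambda H^\nu(0)|\le C\delta^\beta\int_{H^\nu(E)}\frac{dA(\xi)}{|\xi-H^\nu(0)|},\qquad|\partial_\lambda\tau^\nu|\le C\delta^\beta|H^\nu(E)|.
\end{equation}
Split $E$ into the sets $E_\rho=E\cap\{\rho/2\le|z|<\rho\}$, where $\rho$ is dyadic and $\sqrt{\delta/2}\le\rho\le1$. Each has area at most $C\delta$. For $|z|^2>\delta/2$ we have $|\nu(z)|\le|z|^{2\beta}$. Thus (B) and \eqref{eq_crude} give $L(\rho)\le Cm\rho$ for the map $H^\nu$. Using (B) again, and $1/2<\kappa<1$,
\begin{align*}
\int_{H^\nu(E)}\frac{dA(\xi)}{|\xi-H^\nu(0)|}&\le C\sum_\rho L(\rho)\Big(\frac\delta{\rho^2}\Big)^\kappa\le Cm\sqrt\delta,\\
|H^\nu(E)|&\le C\sum_\rho L(\rho)^2\Big(\frac\delta{\rho^2}\Big)^\kappa\le Cm^2\delta^\kappa.
\end{align*}
Integrating \eqref{eq_var} in $\lambda$ proves \eqref{eq_pieces}.

\emph{Summation.} Let $k=\lfloor\beta+1/2\rfloor+1$. By Cauchy's estimate, the $k$-th derivative of $w_\delta-w_{\delta/2}$ is at most $Cm\delta^{\beta+1/2-k}$ on $J$. By \eqref{eq_crude}, that of $w_{1/2}$ is at most $Cm$. Since $\hat w=w_{1/2}+\sum_\delta(w_{\delta/2}-w_\delta)$,
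\[
|\Delta_h^k\hat w|\le Cmh^k+Cm\sum_\delta\delta^{\beta+1/2}\min\big(1,(h/\delta)^k\big)\le Cmh^{\beta+1/2}.
\]
The bound for $\hat t$ follows in the same way.

Finally, let $x_0<x_0+x$ be points of $J$, and put $z=i\sqrt x$. Then $G(\g(s+r(x_0+x)))=H(z)$. Since $H$ maps $B(z,|z|)$ into $\HH$, (B) gives $\Im H(z)\ge c\sqrt x\diam H(\DD)$. Also $\diam H(\DD)\ge U_{s+rx_+}(\Psi(i/2))$, which is positive and independent of $x_0$. By \eqref{eq_size}, $\hat t(x_0+x)-\hat t(x_0)\ge(\Im H(z))^2/4$. This proves the last assertion.
\end{proof}

\subsection{Bottlenecks}\label{sec_neck}

Replacing $\g(s)$ by $\lambda\g(s/\lambda)$ replaces $w(s)$ by $\sqrt\lambda\,w(s/\lambda)$. This multiplies both $\norm\g_\alpha$ and $\norm w_{\alpha-1/2}$ by $\lambda^{1-\alpha}$, and it preserves $\Lambda$. So we may assume $\norm\g_\alpha=1$; if $\norm\g_\alpha=0$, the curve is straight and $w=0$. Since $|\g'|=1$, fact (A) gives
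\begin{equation}\label{eq_holder}
|\g'(u)-\g'(v)|\le C|u-v|^{\beta_0}.
\end{equation}
Let $R=R(\alpha)\le1$ be small, and in particular such that the right-hand side is at most $1/20$ for $|u-v|\le R$. The width of the bottleneck at $\g(s)$ is
\[
d(s)=\dist\big(\g(s),\g(-\infty,s-R]\big),\qquad R/\Lambda\le d(s)\le R.
\]

\begin{lemma}\label{lem_chart}
Let $\eps$ be as in Proposition~\ref{prop_local}. If $R$ is small enough, then for every $s<S$, $r=d(s)/6$ and every admissible $J$, there is an $\eps$-chart with image in $B(\g(s),d(s))$.
\end{lemma}

\begin{proof}
On $[-6,x_+]$ define $f$ by $\g(s+rx)=\g(s)+r\g'(s)(x+f(x))$. By \eqref{eq_holder}, $\sup|f|+\norm f_\alpha\le CR^{\beta_0}$. Extend $f$ by (A), and let $\Psi(\zeta)=\g(s)+r\g'(s)(\zeta+f(\zeta))$. For small $R$, the function $f$ is $1/20$-Lipschitz. So $\Psi$ is a homeomorphism of $\CC$, and $|\mu_\Psi|\le\eps|\Im\zeta|^\beta$. The image of $B(0,5)$ lies within distance $5.25r$ of $\g(s)$. On the other hand, $|\g(u)-\g(s)|\ge5.7r$ for $s-R\le u\le s-6r$ by the choice of $R$, and $|\g(u)-\g(s)|\ge6r$ for $u\le s-R$. Hence $\Psi$ is a chart.
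\end{proof}

Near a bottleneck, the bound $C\sqrt\rho$ of Lemma~\ref{lem_pot} improves to the bound valid in a half-plane.

\begin{lemma}\label{lem_screen}
If $\rho\ge d(s)$, then $M_s(\g(s),\rho)\le C\rho$.
\end{lemma}

\begin{proof}
Choose $p=\g(u)$ with $u\le s-R$ and $|p-\g(s)|=d(s)$. Since $B(\g(s),\rho)\subset B(p,2\rho)$, it suffices to show that $M_s(p,\rho)\le C\rho$ for all $\rho>0$. For $\rho\ge R/2$ this follows from Lemma~\ref{lem_pot}.

The arc $\g[u-R,u+R]$, on which $U_s$ vanishes, divides $B(p,R/2)$ into two Jordan domains. By \eqref{eq_holder}, each of them meets the circle $\partial B(p,x)$ in an arc of angle at most $\pi+Cx^{\beta_0}$. Let $\rho<R/2$. By the Ahlfors--Beurling estimate \cite[Thm.~IV.6.2]{GM}, the harmonic measure of $\partial B(p,R/2)$ in either domain, seen from a point of $\overline B(p,\rho)$, is at most
\[
\frac8\pi\exp\Big(-\pi\int_\rho^{R/2}\frac{dx}{x(\pi+Cx^{\beta_0})}\Big)\le C\rho.
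\]
Since $U_s$ is subharmonic and at most $C$ on $B(p,R/2)$, the lemma follows.
\end{proof}

\subsection{Proof of the upper bounds}

Let $k=\lfloor\alpha-1/2\rfloor+1$, $s+kh\le S$ and $d=d(s)$. Suppose first that $kh\le d/24$. We apply Proposition~\ref{prop_local} to the chart of Lemma~\ref{lem_chart}. By Lemma~\ref{lem_screen} we have $m\le Cd$, so
\[
|\Delta_h^kw(s)|\le Cd\,(h/d)^{\alpha-1/2}=Cd^{3/2-\alpha}h^{\alpha-1/2}.
\]
Suppose next that $kh>d/24$. Then \eqref{eq_osc} and Lemmas~\ref{lem_pot} and~\ref{lem_screen} give
\[
|\Delta_h^kw(s)|\le CD(s,s+kh)\le CM_s(\g(s),24kh)\le C\min(h,\sqrt h).
\]
If $\alpha\le3/2$, both bounds are at most $Ch^{\alpha-1/2}$, because $d\le1$. If $\alpha>3/2$, both are at most $Cd^{3/2-\alpha}h^{\alpha-1/2}$, and $d\ge R/\Lambda$. This proves the inequality in Theorem~\ref{thm_smooth}.

The chord-arc constant of a curve of regularity $\alpha>1$ is finite, so the charts have a uniform size. By Proposition~\ref{prop_local}, $s\mapsto t(s)$ is a $C^{\beta+\kappa}$ diffeomorphism of $[0,S]$ onto $[0,T]$. Since $\beta+\kappa>\max(1,\beta+1/2)$, composition with its inverse preserves $\mathcal C^{\beta+1/2}$. Hence $W=w\circ t^{-1}\in\mathcal C^{\alpha-1/2}[0,T]$, as claimed in Theorem~\ref{thm_main}.\qed

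\section{Comments}\label{sec_comments}

\subsection{The sharpness of Theorems~\ref{thm_main} and~\ref{thm_rough}}

For $\alpha>1$, take a curve of regularity $\alpha$ that has no higher regularity near some interior point. By Theorem~\ref{thm_WLT}, its driving function is not in $\mathcal C^\sigma$ for any $\sigma>\alpha-1/2$; this is the argument of \cite[Sec.~4.1]{RW}. The remaining cases follow from the next proposition.

\begin{proposition}
There is an absolute constant $c>0$ such that, for every modulus $\omega$, some $\omega$-graph at scale $\infty$ satisfies
\[
\limsup_{|t'-t|\to0}\frac{|W_{t'}-W_t|}{\sqrt{\omega(|t'-t|)}}\ge c.
\]
\end{proposition}

\begin{proof}
Suppose first that $\omega(\delta)/\delta\to L<\infty$ as $\delta\to0$, so that $L\ge1$. Attach to $\RR_+$ a short segment of slope $L/2$, followed by a short segment of slope $-L/2$. The corner between them turns by $q\pi=2\arctan(L/2)$. At the tip of the first segment, the mapping-out function is a conformal function of a square root. So the rescalings of the mapped-out second segment converge to a ray at angle $q\pi/2$ from the vertical. By the continuity argument in the proof of Theorem~\ref{thm_const}, the upper limit is at least $4q/\sqrt{L(1-q^2)}\ge c$.

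Now let $\omega(\delta)/\delta\to\infty$. For a small absolute $\eps>0$ and $n\ge1$, let $x_n=1-2^{-n}$ and $\ell_n=\eps4^{-n}$, and define $\delta_n\le\ell_n$ by $\omega(\delta_n)=\ell_n$. Let $f$ be the symmetric tent of height $\ell_n$ on each interval $[x_n,x_n+2\delta_n]$, and zero elsewhere. By concavity each tent has modulus $\omega$, and so does their supremum $f$. Set $\g(x)=-x+if(x)$ for $x\le1$.

Fix $n$, write $\ell=\ell_n$ and $\delta=\delta_n$, and let $s=x_n+\delta$ and $s'=x_n+3\delta/2$. Thus $\g[s,s']$ is the first half of the descending side of the $n$-th tent. We show that
\begin{equation}\label{eq_tent}
t(s')-t(s)\le C\delta,\qquad D(s,s')\ge c\sqrt\ell.
\end{equation}

By Lemma~\ref{lem_pot}, $D(s,s')\le C\sqrt\ell$, and $U_s\le C\sqrt\ell$ on $B(\g(s),\ell)$. Moreover $U_s$ vanishes on the radius of this disc formed by the ascending side. The points of $\g[s,s']$ are within distance $\ell/\sqrt2$ of the center and within angle $2\delta/\ell$ of this radius. Seen from them, the circle has harmonic measure at most $C\delta/\ell$ in the slit disc. So $U_s\le C\delta/\sqrt\ell$ on $\g[s,s']$, and \eqref{eq_size} gives the first inequality.

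For the second, let $\zeta_0=\g(x_n)-9\ell$ and $u(\zeta)=\Im\sqrt{\zeta-\g(x_n)}$. The function $u-U_{s'}$ is subharmonic in $\Omega_{s'}$ and tends to $0$ at infinity. Its boundary values vanish outside the tents. On the $n$-th tent, $u\le2\sqrt\ell$. For $j<n$, the $j$-th tent lies at least $2^{-j-2}$ to the right of $\g(x_n)$. So $u\le2^{j/2}\ell_j$ on it, and by Beurling's theorem its harmonic measure from $\zeta_0$ is at most $C\sqrt{2^j\ell}$. For small $\eps$ it follows that
\[
U_{s'}(\zeta_0)\ge3\sqrt\ell-2\sqrt\ell-C\sqrt\ell\sum_j2^j\ell_j\ge\tfrac12\sqrt\ell.
\]
The line through the descending side bounds a half-plane that contains $\zeta_0$ and is contained in $\Omega_{s'}$. Hence $\g[s,s']$ has harmonic measure at least $c$ from $\zeta_0$. After applying $G_{s'}$, this harmonic measure is at most $D(s,s')/(\pi U_{s'}(\zeta_0))$. This proves \eqref{eq_tent}.

Since $\delta/\ell\to0$, \eqref{eq_osc} shows that for large $n$ the function $W$ oscillates by at least $c\sqrt{\omega(\delta)}$ on an interval of length at most $C\delta$.
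\end{proof}

These curves are rectifiable, however slowly $\omega$ tends to zero. So in Theorem~\ref{thm_main} the graph condition cannot be replaced by H\"older, or even Lipschitz, continuity of a parametrization.

\subsection{The sharpness of Theorem~\ref{thm_smooth}}

Let $\alpha>3/2$, and suppose that the theorem holds with $\Lambda^\sigma$ for some $0\le\sigma<\alpha-3/2$. Choose
\[
1<p<\nu<\min(2,\alpha-1/2-\sigma).
\]
Let $\g$ be smooth, parametrized by arclength, and injective on $(-\infty,S)$. We let it make a clockwise loop in the upper half-plane and end with a straight segment that hits $\RR_+$ at $\g(S)>0$. We arrange that the unbounded complementary component $\Omega_S$ has a corner of opening $\pi/p$ between this segment and $[\g(S),\infty)$. The Loewner chain extends to the time $T=t(S)$, with continuous driving function. Put
\[
\lambda(\eps)=\max_{[S-\eps,S]}|w-w(S)|,\qquad\tau=T-t(S-\eps).
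\]

Only the outer side of $\g[S-\eps,S]$ borders $\Omega_S$, and $G_S$ behaves like a $p$-th power at the corner. Hence $D(S-\eps,S)\asymp\eps^p$. The inner side is swallowed at time $T$, so the endpoint $b$ increases from $w(S-\eps)$ to $w(S)$. Its speed is $2/(b-W)\ge2/\lambda$, which gives $2\tau\le\lambda^2$. By \eqref{eq_osc}, $\lambda\le D(S-\eps,S)\le5\lambda$. Therefore
\begin{equation}\label{eq_p}
\lambda(\eps)\asymp\eps^p.
\end{equation}

On the other hand, $\g(-\infty,S-\eps]$ has chord-arc constant $O(1/\eps)$. Let $k=\lfloor\alpha-1/2\rfloor+1$. By our assumption, the $k$-th differences of $w$ on $I_j=[S-2^{2-j},S-2^{-j}]$ are $O(2^{-j\nu})$. By Whitney's theorem \cite[Ch.~6]{DL}, there is a polynomial $P_j$ of degree less than $k$ with $w-P_j=O(2^{-j\nu})$ on $I_j$. Comparing on $I_j\cap I_{j+1}$, we find that the coefficient of $(S-s)^i$ in $P_{j+1}-P_j$ is $O(2^{j(i-\nu)})$. Summing over $j$ gives a number $A$ with
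\[
w(S-\eps)=w(S)+A\eps+O(\eps^\nu).
\]
So either $\lambda(\eps)\asymp\eps$ or $\lambda(\eps)=O(\eps^\nu)$. Both contradict \eqref{eq_p}. This completes the proof of Theorem~\ref{thm_smooth}.

\subsection{Further questions}

For $\alpha\le1$, Theorem~\ref{thm_main} has no converse, since H\"older-$1/2$ functions can generate space-filling curves \cite{LR}. We have found the best constant only at $\alpha=1$, and we do not know it in Theorem~\ref{thm_rough} or in Theorem~\ref{thm_smooth}. The last example also leaves open whether $\Lambda^{\alpha-3/2}$ can be improved by a logarithmic factor.

\end{document}
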